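\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\GAP}{\textup{GAP}}
\newcommand{\ee}{\mathrm{e}}

\title{A Short Proof of Normal Typicality for GAP Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the initial state $\psi_0$ of a closed quantum system be drawn from the Gaussian adjusted projected measure $\GAP(\rho)$. Vogel proved that, for most $\psi_0$ and most times $t$, the expectation value $\langle\psi_t|B|\psi_t\rangle$ lies near a constant if $\|\rho\|$ is small and the energies and energy gaps are not too degenerate. We give a short, self-contained proof. The inequality $u\leq \ee^{u-1}$ reduces the probabilistic part to a single Gaussian integral, and Plancherel's theorem controls the time average. Neither L\'evy's lemma nor any variance bound for GAP measures is needed. The outcome is one estimate that implies all three of Vogel's bounds, with smaller constants. It also shows that the logarithmic dependence on the measure of the exceptional initial states persists for infinite times.
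\end{abstract}

\section{Introduction}

A pure state $\psi_t=\ee^{-iHt}\psi_0$ of an isolated quantum system does not settle down, but its expectation values can be almost constant for almost all of the time. This paper gives an elementary proof of a theorem of this kind due to Vogel \cite[Theorem~1]{V}.

\subsection{Normal Typicality}

The subject originates with von Neumann \cite{vN}, see also \cite{GLMTZ10}. He showed that, for a Hamiltonian whose eigenbasis is in random position, the weight of $\psi_t$ in each macro space is usually close to the relative dimension of that space. Teufel, Tumulka and Vogel \cite{TTV23} treated a fixed Hamiltonian and took $\psi_0$ uniformly distributed on the unit sphere of a subspace.

Vogel \cite{V} replaced the uniform distribution by $\GAP(\rho)$, a measure that exists for every density matrix $\rho$ and describes wave functions in thermal equilibrium when $\rho$ is canonical \cite{JRW94,GLTZ06,Tum20}. Her theorem gives three bounds on the distance between $\langle\psi_t|B|\psi_t\rangle$ and a constant $M_{\rho B}$: two on a finite time interval and one on $[0,\infty)$.

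\subsection{The Known Proof}

The proof in \cite{V} has two branches. The first sharpens the variance bounds of Reimann \cite{Rei08} and of \cite{TTV24}. It starts from an integral formula for the fourth moments of $\GAP(\rho)$, expands it, and passes to infinite dimension by weak convergence of GAP measures. The resulting traces are then summed over all pairs of energies. The second branch invokes L\'evy's lemma for GAP measures, one of the main theorems of \cite{TTV24}. Both branches use a matrix norm estimate of Short and Farrelly \cite{SF12}.

Moments of GAP measures are awkward because normalizing a Gaussian vector creates a random denominator. Recent approximations of these moments \cite{MS25,W26} are devoted to the same obstacle.

\subsection{Brief Discussion of the Main Result}

With $B_t:=\ee^{iHt}B\ee^{-iHt}$, write
\begin{align}\label{eq:split}
\langle\psi_t|B|\psi_t\rangle-M_{\rho B}
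=\underbrace{\langle\psi_0|B_t|\psi_0\rangle-\tr(\rho B_t)}_{=:\,x(t)}
+\underbrace{\tr(\rho B_t)-M_{\rho B}}_{=:\,y(t)}.
\end{align}
Only $x$ is random. We bound its tails directly, since in a tail event the denominator can be multiplied out. The weight $\|\Psi\|^2$ in the definition of $\GAP(\rho)$ then fits into the same exponential that bounds the indicator of the event, and a Gaussian integral remains. The resulting constants are so small that no separate variance argument is required. Since $x$ is a trigonometric polynomial in $t$, the same argument also covers infinite times.

Several ingredients are borrowed. The decomposition \eqref{eq:split} appears in the second branch of \cite{V}, and the estimate \eqref{eq:coeff} below is also taken from \cite{V}. Clearing the denominator before applying a Chernoff bound is how Dasgupta and Gupta \cite{DG03} treat the uniform distribution on a sphere. The estimate \eqref{eq:mgf} is the usual step in proving Gaussian inequalities of Hanson--Wright type \cite{HW71}. Our use of Plancherel's theorem is Gallagher's \cite[Lemma~1]{Gal70}, and the existence of the infinite time average is Bohr's mean value theorem for almost periodic functions. What we add is the treatment of the GAP weight in \eqref{eq:key}, and the observation that the resulting tail bound is the only fact about $\GAP(\rho)$ that the theorem needs. All of these steps are proved below.

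\subsection{Structure of the Paper}

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:main} states our estimate and Vogel's theorem. Both are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} sums up.

\section{Background and Mathematical Setup}\label{sec:setup}

Let $\Hilbert$ be a separable complex Hilbert space with unit sphere $\mathbb{S}(\Hilbert)$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. By $\log$ we mean the natural logarithm.

\paragraph{Time averages and ``most''.}
For a bounded measurable function $f\geq0$ on $[0,\infty)$, put
\[
\langle f\rangle_T:=\frac1T\int_0^T f(t)\,dt\quad(0<T<\infty),\qquad
\langle f\rangle_\infty:=\limsup_{T\to\infty}\,\langle f\rangle_T .
\]
For $T\in(0,\infty]$, a statement holds for \emph{$(1-\delta)$-most} $t\in[0,T)$ if the indicator $f$ of the times at which it fails has $\langle f\rangle_T\leq\delta$. It holds for \emph{$(1-\varepsilon)$-most} $\psi_0$ if it fails with $\GAP(\rho)$-probability at most $\varepsilon$. These notions agree with those of \cite{V}. Markov's inequality and the union bound for two sets are valid for $\langle\,\cdot\,\rangle_\infty$ too, as it is monotone, positively homogeneous and subadditive.

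\paragraph{GAP measure.}
Let $\rho=\sum_n p_n|n\rangle\langle n|$ be a density matrix, written in an orthonormal eigenbasis. Take independent complex random variables $g_n$ with density $\pi^{-1}\ee^{-|z|^2}$, so that $|g_n|^2$ is exponentially distributed with mean $1$. The vector
\[
\Psi:=\sum_n\sqrt{p_n}\,g_n|n\rangle
\]
satisfies $\mathbb{E}\|\Psi\|^2=1$ and is almost surely a nonzero element of $\Hilbert$. In finite and infinite dimension alike, $\GAP(\rho)$ is defined by
\begin{align}\label{eq:GAP}
\GAP(\rho)(S):=\mathbb{E}\Bigl[\|\Psi\|^2\,\mathbf{1}\bigl\{\Psi/\|\Psi\|\in S\bigr\}\Bigr]
\end{align}
for Borel sets $S\subset\mathbb{S}(\Hilbert)$. We write $\mathbb{E}$ for the Gaussian expectation and $\mathbb{E}_\rho$ for the expectation under $\GAP(\rho)$.

\paragraph{The Hamiltonian.}
Let $H=\sum_{e\in\mathcal{E}}e\,\Pi_e$ be self-adjoint with pure point spectrum, with distinct eigenvalues $e$ and eigenprojections $\Pi_e$. For a bounded operator $B\neq0$, set
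\begin{gather*}
\mathcal{E}_B:=\{e\in\mathcal{E}:\Pi_eB\neq0\text{ or }B\Pi_e\neq0\},\qquad
M_{\rho B}:=\sum_{e\in\mathcal{E}}\tr(\rho\,\Pi_eB\Pi_e),\\
d_{E,B}:=|\mathcal{E}_B|,\qquad D_{E,B}:=\sup_{e\in\mathcal{E}_B}\tr\Pi_e .
\end{gather*}
Each ordered pair $\alpha=(e,e')$ of distinct elements of $\mathcal{E}_B$ has a gap $\omega_\alpha:=e-e'$. For $\kappa>0$, let
\[
G_B(\kappa):=\sup_{u\in\mathbb{R}}\bigl|\{\alpha:\omega_\alpha\in[u,u+\kappa)\}\bigr|,\qquad
D_{G,B}:=\sup_{u\in\mathbb{R}}\bigl|\{\alpha:\omega_\alpha=u\}\bigr| .
\]
The spectrum enters our estimate only through
\[
\Gamma_T:=D_{E,B}\,G_B(\kappa)\max\Bigl\{1,\frac{\pi}{\kappa T}\Bigr\}\quad(T<\infty),\qquad
\Gamma_\infty:=D_{E,B}\,D_{G,B}.
\]
A bound that contains an infinite factor is read as $+\infty$.

\section{Main Result}\label{sec:main}

\subsection{Statement}

We leave out the trivial cases $B=0$, $\varepsilon\geq1$ and $\delta\geq1$.

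\begin{thm}\label{thm:main}
Let $\rho$ be any density matrix on $\Hilbert$, and let $B\neq 0$ be bounded with $d_{E,B}<\infty$. Let $\varepsilon,\delta\in(0,1)$, $\kappa>0$ and $T\in(0,\infty]$. Then $(1-\varepsilon)$-most $\psi_0$ have the property that, for $(1-\delta)$-most $t\in[0,T)$,
\begin{align}\label{eq:main}
\bigl|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}\bigr|
\leq\|B\|\left(\sqrt{32\,\|\rho\|\log\frac{24}{\varepsilon\delta}}+\sqrt{\frac{10\,\Gamma_T\tr\rho^2}{\delta}}\right).
\end{align}
\end{thm}

\begin{cor}[Vogel's theorem]\label{cor:V}
In the setting of Theorem~\ref{thm:main}, put
\[
\Lambda_T:=D_{E,B}\,G_B(\kappa)\Bigl(1+\frac{8\log_2d_{E,B}}{\kappa T}\Bigr)\quad(T<\infty),\qquad
\Lambda_\infty:=D_{E,B}\,D_{G,B},
\]
where $G_B(\kappa)$ and $D_{G,B}$ are replaced by $1$ if $d_{E,B}=1$. Then $(1-\varepsilon)$-most $\psi_0$ have the property that, for $(1-\delta)$-most $t\in[0,T)$,
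\begin{align}\label{eq:V}
\bigl|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}\bigr|^2
\leq\min\left\{\frac{176}{\varepsilon\delta},\ \frac{78}{\delta}\log\frac{24}{\varepsilon\delta}\right\}\|B\|^2\|\rho\|\,\Lambda_T .
\end{align}
\end{cor}

\subsection{Discussion}

\begin{rmk}{\it Comparison with the original statement.}
For $T<\infty$, Theorem~1 of \cite{V} is \eqref{eq:V} with $188$ in place of $176$ and $25\cdot288\pi^2$ in place of $78$. For $T=\infty$, it has only the first entry of the minimum, again with $188$. Hence Corollary~\ref{cor:V} contains all three bounds. The hypotheses $\dim\Hilbert\geq4$ and $\|\rho\|<1/4$ of \cite{V} are not needed.
\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it A single contributing energy.}
If $d_{E,B}=1$, there are no gaps, so literally $G_B(\kappa)=D_{G,B}=0$ and the bounds of \cite{V} vanish. They cannot hold in this reading. Indeed, for $\rho=I/5$ on $\mathbb{C}^5$ and $B=\Pi_e$ of rank one, $\langle\psi_t|B|\psi_t\rangle=\|\Pi_e\psi_0\|^2$ differs almost surely from $M_{\rho B}=1/5$. This is the reason for the convention in Corollary~\ref{cor:V}. Theorem~\ref{thm:main} needs no such convention.
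\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Infinite times.}
Remark~2 of \cite{V} shows by an example that ``most $t\in[0,\infty)$'' and ``most $\psi_0$'' cannot be exchanged in general, and for this reason the logarithmic bound there is confined to finite times. In that example the time averages do not converge. The averages used below do converge, which makes the exchange legitimate.
\hfill$\diamond$
\end{rmk}

\subsection{Outline of the Proof}

The two terms in \eqref{eq:main} correspond to the two terms in \eqref{eq:split}. Lemma~\ref{lem:tail} shows that, at each fixed time, $x(t)$ is small outside an event of probability $\varepsilon\delta/2$. Lemma~\ref{lem:time} bounds the time average of $|y|^2$. By Markov's inequality, each term then costs at most a fraction $\delta/2$ of the times.

\section{Proofs}\label{sec:proofs}

By scaling, we assume $\|B\|=1$ throughout. As $\mathcal{E}_B$ is finite, the expansion
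\begin{align}\label{eq:Bt}
B_t=\sum_{e,e'\in\mathcal{E}_B}\ee^{i(e-e')t}\,\Pi_eB\Pi_{e'}
\end{align}
shows that $x$ and $y$ are trigonometric polynomials, that is, finite linear combinations of functions $\ee^{i\omega t}$ with $\omega\in\mathbb{R}$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:V}}

We use two lemmas, which are proved in Sections~\ref{sec:tail} and~\ref{sec:time}.

\begin{lemma}\label{lem:tail}
For every operator $A$ with $\|A\|\leq1$ and every $s>0$,
\[
\GAP(\rho)\bigl\{|\langle\psi|A|\psi\rangle-\tr(\rho A)|>s\bigr\}\leq11\exp\Bigl(-\frac{s^2}{32\|\rho\|}\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:time}
For every $T\in(0,\infty]$, we have $\langle|y|^2\rangle_T\leq5\,\Gamma_T\tr\rho^2$.
\end{lemma}

With $12$ and $2304\pi^2$ in place of $11$ and $32$, Lemma~\ref{lem:tail} is \cite[Corollary~1]{TTV24}, where it is deduced from L\'evy's lemma for GAP measures. Lemma~\ref{lem:time} is a variant of the Short--Farrelly bound \cite{SF12}. That the logarithm in their bound can be removed is known \cite[Appendix~A]{Mal14}.

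\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
s_0:=\sqrt{32\|\rho\|\log\frac{22}{\varepsilon\delta}},\qquad
s_1:=\sqrt{32\|\rho\|\log\frac{24}{\varepsilon\delta}},
\]
and choose a continuous $\chi:\mathbb{C}\to[0,1]$ that equals $0$ for $|z|\leq s_0$ and $1$ for $|z|\geq s_1$. Lemma~\ref{lem:tail} with $A=B_t$ gives $\mathbb{E}_\rho\,\chi(x(t))\leq\varepsilon\delta/2$ for each $t$. For $T<\infty$, Fubini's theorem yields
\begin{align}\label{eq:fubini}
\mathbb{E}_\rho\langle\chi\circ x\rangle_T\leq\varepsilon\delta/2 .
\end{align}

To reach $T=\infty$, fix $\psi_0$ and note that $|x|\leq2$. On the disc $|z|\leq2$, the function $\chi$ is a uniform limit of polynomials in $z$ and $\bar z$ by the Weierstrass theorem. So $\chi\circ x$ is a uniform limit of trigonometric polynomials. Their time averages converge as $T\to\infty$, and hence so do those of $\chi\circ x$. Dominated convergence now gives \eqref{eq:fubini} for $T=\infty$.

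By \eqref{eq:fubini} and Markov's inequality, $(1-\varepsilon)$-most $\psi_0$ satisfy $\langle\chi\circ x\rangle_T\leq\delta/2$. For these $\psi_0$, we have $|x(t)|\leq s_1$ for $(1-\delta/2)$-most $t$. By Lemma~\ref{lem:time} and Markov's inequality, $|y(t)|^2\leq10\,\Gamma_T\tr\rho^2/\delta$ for $(1-\delta/2)$-most $t$. (If $\Gamma_T=0$, there are no gaps and $y=0$.) Adding the two bounds in \eqref{eq:split} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
Put $L:=\log(24/(\varepsilon\delta))$. Since $\tr\rho^2\leq\|\rho\|$ and $\max\{1,\Gamma_T\}\leq\Lambda_T$, the square of the right-hand side of \eqref{eq:main} is at most
\[
\bigl(\sqrt{32L}+\sqrt{10/\delta}\,\bigr)^2\,\|\rho\|\,\Lambda_T .
\]
As $L\geq1$ and $\delta<1$, the first factor is at most $(\sqrt{32}+\sqrt{10})^2L/\delta\leq78L/\delta$. Moreover,
\[
L\leq\log24+\frac1{\varepsilon\delta}-1\leq\frac{\log24}{\varepsilon\delta}
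\qquad\text{and}\qquad 32\log24<102 .
\]
So the first factor is also at most $(\sqrt{102}+\sqrt{10})^2/(\varepsilon\delta)\leq176/(\varepsilon\delta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}\label{sec:tail}

\begin{proof}
Write $r:=\|\rho\|\leq1$.

\emph{Step 1: a Gaussian integral.} We show that every self-adjoint $W$ with $r\|W\|\leq1/2$ satisfies
\begin{align}\label{eq:mgf}
\mathbb{E}\exp\langle\Psi|W|\Psi\rangle\leq\exp\bigl(\tr(\rho W)+r\|W\|^2\bigr).
\end{align}
Let $\Psi_k$ be the sum of the first $k$ terms of $\Psi$. Then $\langle\Psi_k|W|\Psi_k\rangle$ is the quadratic form in $(g_1,\dots,g_k)$ with Hermitian matrix $K_{mn}=\sqrt{p_mp_n}\,\langle m|W|n\rangle$. The eigenvalues $\mu_j$ of $K$ satisfy $|\mu_j|\leq r\|W\|\leq1/2$ and
\[
\sum_j\mu_j^2=\sum_{m,n\leq k}p_mp_n|\langle m|W|n\rangle|^2\leq r\sum_np_n\bigl\|W|n\rangle\bigr\|^2\leq r\|W\|^2 .
\]
The law of $(g_1,\dots,g_k)$ is unitarily invariant, so we may diagonalize $K$. Using $-\log(1-\mu)\leq\mu+\mu^2$ for $|\mu|\leq1/2$, we get
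\[
\mathbb{E}\exp\langle\Psi_k|W|\Psi_k\rangle=\prod_j\mathbb{E}\,\ee^{\mu_j|g_j|^2}=\prod_j\frac1{1-\mu_j}\leq\exp\bigl(\tr K+r\|W\|^2\bigr).
\]
In finite dimension, take $k=\dim\Hilbert$. Otherwise let $k\to\infty$. Then $\Psi_k\to\Psi$ almost surely and $\tr K\to\tr(\rho W)$, so Fatou's lemma gives \eqref{eq:mgf}.

\emph{Step 2: a one-sided bound.} Let $A$ be self-adjoint with $\|A\|\leq1$, and put $a:=\tr(\rho A)+s$. We claim that
\begin{align}\label{eq:onesided}
\GAP(\rho)\bigl\{\langle\psi|A|\psi\rangle>a\bigr\}\leq\exp\Bigl(1-\frac{s^2}{16r}\Bigr).
\end{align}
If $a>1$, the event is empty. If $s\leq4r$, the right-hand side is at least $1$. So we may assume $|a|\leq1$ and $4r<s\leq2$. Set
\[
\lambda:=\frac{s}{8r}-\frac12>0,\qquad W:=I+\lambda(A-aI).
\]
Then $\tr(\rho W)=1-\lambda s$ and $\|W\|\leq1+2\lambda=s/(4r)$. In particular, $r\|W\|\leq1/2$.

The vector $\Psi/\|\Psi\|$ lies in the event in \eqref{eq:onesided} exactly when $\langle\Psi|A-aI|\Psi\rangle>0$, and in that case $\|\Psi\|^2\leq\langle\Psi|W|\Psi\rangle$. Since $u\leq\ee^{u-1}$, it follows that
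\begin{align}\label{eq:key}
\|\Psi\|^2\,\mathbf{1}\bigl\{\langle\Psi|A-aI|\Psi\rangle>0\bigr\}\leq\exp\bigl(\langle\Psi|W|\Psi\rangle-1\bigr).
\end{align}
Take expectations. By \eqref{eq:GAP} and \eqref{eq:mgf}, the probability in \eqref{eq:onesided} is at most
\[
\exp\Bigl(-\lambda s+\frac{s^2}{16r}\Bigr)=\exp\Bigl(\frac s2-\frac{s^2}{16r}\Bigr),
\]
and $s\leq2$ proves the claim.

\emph{Step 3: general $A$.} If $|z|>s$, then one of the four numbers $\pm\operatorname{Re}z$, $\pm\operatorname{Im}z$ exceeds $s/\sqrt2$. Apply \eqref{eq:onesided}, with $s/\sqrt2$ in place of $s$, to the self-adjoint contractions $\pm(A+A^*)/2$ and $\pm(A-A^*)/(2i)$. The lemma follows because $4\ee<11$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}\label{sec:time}

\begin{proof}
By \eqref{eq:Bt}, $y(t)=\sum_\alpha v_\alpha\ee^{i\omega_\alpha t}$ with $v_{(e,e')}=\tr\bigl((\Pi_{e'}\rho\,\Pi_e)(B\Pi_{e'})\bigr)$. Since $\|B\Pi_{e'}\|_2^2\leq D_{E,B}$, the Cauchy--Schwarz inequality gives
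\begin{align}\label{eq:coeff}
\sum_\alpha|v_\alpha|^2\leq D_{E,B}\sum_{e,e'\in\mathcal{E}}\|\Pi_{e'}\rho\,\Pi_e\|_2^2=D_{E,B}\tr\rho^2 .
\end{align}

Let $T<\infty$ and $w:=\min\{\kappa,\pi/T\}$, and define
\[
F(u):=\sum_\alpha v_\alpha\,\mathbf{1}\bigl\{\omega_\alpha\in[u,u+w)\bigr\},\qquad u\in\mathbb{R}.
\]
For each $u$, at most $G_B(\kappa)$ terms are nonzero. Applying Cauchy--Schwarz to these terms and integrating, we obtain
\[
\int_{\mathbb{R}}|F(u)|^2\,du\leq w\,G_B(\kappa)\sum_\alpha|v_\alpha|^2 .
\]
The Fourier transform of $F$ is
\[
\widehat F(t):=\int_{\mathbb{R}}F(u)\,\ee^{iut}\,du=y(t)\,\frac{1-\ee^{-iwt}}{it}.
\]
For $0<t\leq T$ we have $wt/2\leq\pi/2$, so the last fraction has modulus $2\sin(wt/2)/t\geq2w/\pi$. Plancherel's identity $\int|\widehat F|^2=2\pi\int|F|^2$ and \eqref{eq:coeff} therefore give
\[
\langle|y|^2\rangle_T\leq\frac{\pi^2}{4w^2T}\int_{\mathbb{R}}|\widehat F(t)|^2\,dt
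\leq\frac{\pi^2}{2}\cdot\frac{\pi}{wT}\,G_B(\kappa)\,D_{E,B}\tr\rho^2
=\frac{\pi^2}{2}\,\Gamma_T\tr\rho^2 .
\]
As $\pi^2/2<5$, this settles $T<\infty$. For $T=\infty$, choose $\kappa$ so small that $G_B(\kappa)=D_{G,B}$, which is possible because there are finitely many gaps, and let $T\to\infty$ in the last display.
\end{proof}

\section{Summary and Conclusions}\label{sec:concl}

Normal typicality for GAP measures follows from a tail bound at a fixed time and a mean-square bound for the deterministic curve $t\mapsto\tr(\rho B_t)$. The first comes from the pointwise inequality \eqref{eq:key} and a Gaussian integral, the second from Plancherel's theorem. This single argument replaces both branches of the earlier proof, and it applies to every density matrix on a separable Hilbert space. It also separates the two sources of error: the fluctuation due to the random initial state does not involve the Hamiltonian, and the spectral degeneracies affect only the evolution of $\rho$ itself.

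\end{document}
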